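# Rectifiability of singular sets in Ricci flow limit spaces without a Łojasiewicz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Li proved that the quotient cylindrical singularities of a noncollapsed Ricci flow limit space are parabolically rectifiable. We give a short proof that needs no Łojasiewicz inequality and no neck decomposition, and that does not assume the rigidity of cylinders. It produces almost isometric charts with no exceptional set. We then recover the four-dimensional rectifiability, volume and $L^1$-curvature theorems of Fang and Li, and with them the diameter bound conjectured by Perelman.

## 1. Introduction

Solutions of Hamilton's Ricci flow
$$\partial_t g=-2\,\mathrm{Ric}(g)$$
usually become singular, and one would like to describe the set where this happens. Building on Bamler's work [B1, B2], Fang and Li [FL1] showed that closed $n$-dimensional Ricci flows on $[-T,0]$ with Nash entropy at least $-Y$ subconverge to a **noncollapsed Ricci flow limit space** $(Z,d_Z,\mathfrak t)$. Over $\mathbb I^-=(-0.98T,0]$, this space consists of a regular part $\mathcal R$ and a singular set $\mathcal S$. The symmetries of tangent flows give a stratification
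$$\mathcal S^0\subset\mathcal S^1\subset\dots\subset\mathcal S^{n-2}=\mathcal S .$$
We write $\mathcal S^k_{\rm qc}$ for the set of points having a tangent flow that is a round shrinking cylinder, or a finite free quotient of one, whose maximal Euclidean factor has dimension at most $k$.

**Definition 1.1** ([FL3]). A set is **horizontally parabolic $k$-rectifiable** if, for each $\epsilon>0$, it is covered up to an $\mathscr H^k$-null set by countably many measurable sets that embed bi-Lipschitzly in $\mathbb R^k$ and on which $\sqrt{|\mathfrak t(x)-\mathfrak t(y)|}\le\epsilon\, d_Z(x,y)$. The **vertical** notion asks instead for time-preserving bi-Lipschitz embeddings in parabolic $\mathbb R^{k-2}\times\mathbb R$. A countable union of sets of these two kinds is **parabolic $k$-rectifiable**.

Our main result contains [FL3, Theorem 1.2].

**Theorem 1.2.** *Let $Z$ be an $n$-dimensional noncollapsed Ricci flow limit space, $0\le k\le n-2$ and $\epsilon\in(0,1)$. Then $\mathcal S^k_{\rm qc}$ is a countable union of relatively closed sets $E$, each with a map $u:E\to\mathbb R^k$ such that for all $x,y\in E$,*
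$$\big||u(x)-u(y)|-d_Z(x,y)\big|\le\epsilon\, d_Z(x,y),\qquad \sqrt{|\mathfrak t(x)-\mathfrak t(y)|}\le\epsilon\, d_Z(x,y).\tag{1.1}$$
*In particular, $\mathcal S^k_{\rm qc}$ is horizontally parabolic $k$-rectifiable.*

The proof in [FL3] starts from the Łojasiewicz inequality of [FL2]. It then adapts the machinery of Cheeger, Jiang and Naber [CJN]: sharp splitting maps, a transformation theorem, and Ahlfors regular neck regions. The later papers [FL4, L] follow the same route, and [FL4] also treats Einstein cross-sections, which we do not. For mean curvature flow, Colding and Minicozzi [CM1] obtained rectifiability with no exceptional set from their own Łojasiewicz inequality.

The estimate behind Theorem 1.2 is uniform. It therefore also gives the remaining main theorems of [FL3].

**Theorem 1.3.** *Let $n=4$.*

1. *Each $\mathcal S^k$ is parabolic $k$-rectifiable, and $\mathcal S^0$ is countable.*
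2. *The time-function is constant on each component of $\mathcal S^2_{\rm qc}$.*
3. *The tangent flow is unique at $\mathscr H^2$-almost every point of $\mathcal S$.*
4. *Let $\mathfrak t(z_0)-2r_0^2\in\mathbb I^-$, $k\in\{1,2\}$ and $0<r<\epsilon$. Then the $rr_0$-neighborhood of the quantitative stratum $\mathcal S^{\epsilon,k}_{rr_0,\epsilon r_0}$ meets $B^*(z_0,r_0)$ in a set of volume at most $C(Y,\epsilon)r^{6-k}r_0^6$, whose time slices have volume at most $C(Y,\epsilon)r^{4-k}r_0^4$. Moreover,*
$$\mathscr H^k\Big(\bigcap_{0<r<\epsilon}\mathcal S^{\epsilon,k}_{rr_0,\epsilon r_0}\cap B^*(z_0,r_0)\Big)\le C(Y,\epsilon)r_0^k,\qquad \mathscr H^2\big(\mathcal S\cap B^*(z_0,r_0)\big)\le C(Y)r_0^2 .$$

The last two bounds are printed in [FL3] with $r_0^6$. We have written the powers dictated by scaling.

**Theorem 1.4.** *Consider a closed Ricci flow on $[-T,0)$ with $T<\infty$. If $n=4$, then $\int_M|\mathrm{Rm}|\,dV_t\le\int_M r_{\rm Rm}^{-2}\,dV_t$ is bounded independently of $t$. If $n=3$, then so is the diameter.*

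Under a Type I assumption, the diameter bound is due to Gianniotis [G].

### Some ingredients in the proofs

Near a cylinder, the tangent space splits into an almost flat part and an almost spherical part. Let $\ell$ be the normalized sum of the sectional curvatures of mixed planes. It is of first order in the deviation from the cylinder, while $\square\ell$ is of second order. On linearized deformations that neither grow nor decay, the integral of $\square\ell$ is positive definite. Hence the squared deviations at successive scales are bounded by a telescoping sum. Hypercontractivity makes the noncylindrical region contribute only at fourth order.

We include the Hessian of a heat flow in the deviation. Its square is then summable over all scales, so heat flow coordinates do not degenerate at any point.

Several ideas are borrowed.

- The positivity of $\square\ell$ is an intrinsic form of the neckpinch equation $a'=-8a^2$ [AK], and of the second-order obstruction in [CM2].
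- The reduction to neutral modes is in the spirit of [MZ].
- Pseudolocality is used to carry large cylindrical regions forward in [CM2, FL2].
- Nondegeneration from summable Hessians comes from [CJN, FL3], and the induction on entropy in Section 5 follows [NV].

We reprove the rigidity and persistence of cylinders in Section 4.1. These are known results; see [LW, CM2, LZ, FL2], and the recent proof of Bamler and Lai [BL], which works in a harmonic map heat flow gauge. Our argument chooses no gauge.

### Organization of the paper

Section 2 lists the results we quote, none of which comes from [FL2] or [FL3]. Section 3 proves the Hessian estimate, and Section 4 proves Theorem 1.2. Section 5 treats dimension four and is not needed for Theorem 1.2.

## 2. Preliminaries

Constants $c,C$ depend on $n,Y$ unless otherwise indicated, and $\Psi(\delta)\to0$ as $\delta\to0$. We pass to subsequences without comment.

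### 2.1. Conventions and results for Ricci flows

All smooth flows are closed and have pointed Nash entropy $\mathcal N_z(\tau)\ge-Y$. Let $\square=\partial_t-\Delta$, acting on tensors in Uhlenbeck's frame. A **heat flow** is a function $u$ with $\square u=0$. The conjugate heat kernel measures satisfy $\frac{d}{dt}\int\psi\,d\nu_{z;t}=\int\square\psi\,d\nu_{z;t}$.

With $R_{pqpq}$ the sectional curvature, we have $\square\mathrm{Rm}=Q(\mathrm{Rm})$ and $\square\nabla\mathrm{Rm}=\mathrm{Rm}*\nabla\mathrm{Rm}$, where
$$Q(R)_{pqrs}=\sum_{v,w}\big(R_{pqvw}R_{rsvw}+2R_{pvrw}R_{qvsw}-2R_{pvsw}R_{qvrw}\big).$$
The map $Q$ is the gradient of a cubic form [BW]. For heat flows $u,v$,
$$\square\langle\nabla u,\nabla v\rangle=-2\langle\nabla^2u,\nabla^2v\rangle,\qquad(\square\nabla^2u)_{pq}=2\sum_{r,s}R_{prqs}\nabla_r\nabla_su.\tag{2.1}$$
In particular, an initial bound on $|\nabla u|$ is preserved.

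**Proposition 2.1.** *Let $\mathfrak t(z)=0$.*

(a) [B1, §§2–3] *The variance of $\nu_{z;t}$ is at most $C|t|$, and the Wasserstein distance $d_{W_1}^t(\nu_{x;t},\nu_{y;t})$ is nondecreasing in $t$.*

(b) [B1, Theorem 12.1] *A heat flow $\varphi$ satisfies $\|\varphi\|_{L^4(\nu_{z;-\tau_1})}\le\|\varphi\|_{L^2(\nu_{z;-\tau_2})}$ if $\tau_2\ge3\tau_1$.*

(c) [Z] *If $0<\varphi\le1$ is a heat flow on $(s,t]$, then $|\nabla\sqrt{\log(1/\varphi)}|\le\frac1{2\sqrt{t-s}}$ at time $t$.*

(d) [B1, Theorem 6.1], [P, Theorem 10.3], [Lu] *Let $r\le1$ and $t\le0$, with the flow defined on $[t-1,0]$. If $|\mathrm{Rm}|\le r^{-2}$ on $B_t(y,r)$, then this ball has volume at least $cr^n$, and $|\mathrm{Rm}|\le Cr^{-2}$ on $B_t(y,cr)\times[t,\min\{0,t+cr^2\}]$.*

We also use Shi's estimates, Hamilton's compactness theorem, and the uniqueness of complete flows of bounded curvature [CZ].

### 2.2. Noncollapsed Ricci flow limit spaces

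Let $t_+$ and $t_-$ be the later and the earlier of the times of $x$ and $y$. The spacetime distance of [FL1] is
$$d^*(x,y)=\inf_{-0.99T\le s\le t_-}\max\Big\{\sqrt{t_+-s},\ d^s_{W_1}(\nu_{x;s},\nu_{y;s})\Big\}.\tag{2.2}$$
The space $Z$ is a pointed Gromov–Hausdorff limit for this distance. We write $d$ for both $d^*$ and $d_Z$, and $B^*$ for their balls.

**Proposition 2.2** ([FL1, Theorems 1.3, 1.5, 1.9, Lemma 7.2]).

(a) *Limit spaces are separable, and sequences of pointed rescaled limit spaces subconverge to limit spaces. Metrics and heat kernels converge smoothly on the regular part, which contains all limits of points with uniformly bounded curvature on parabolic neighborhoods of a fixed size. The Nash entropy lies in $[-Y,0]$, is nonincreasing in $\tau$, and passes to limits.*

(b) *Call an ancient limit a* **Ricci shrinker space** *if its base point $z$ has constant entropy. Tangent flows are examples. If $\mathfrak t(z)=0$, the regular slices at negative times are connected and satisfy $\mathrm{Ric}+\nabla^2f_z=g/2|t|$. Together with the potential $f_z$ of $\nu_z$, they are self-similar.*

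### 2.3. Cylinders and almost cylindrical points

A **model** is a flow
$$\mathcal C=(\mathbb R^{n-m}\times\mathbb S^m)/\Gamma,\qquad \bar g_t=g_E+2(m-1)|t|\,g_{\mathbb S^m},\qquad t<0,$$
where $m\ge2$ and $\Gamma\subset O(n-m)\times O(m+1)$ is finite and acts freely. It carries the probability measures $\bar\nu_t$ with density proportional to $e^{-\bar f}$, where $\bar f=|\vec x|^2/4|t|$.

The **axis** is the subspace of $\mathbb R^{n-m}$ fixed by $\Gamma$. It is the maximal Euclidean factor, and we denote its dimension by $k(\mathcal C)$. The $d^*$-completion of $\mathcal C$ is written $\bar{\mathcal C}$. The entropy bound limits $|\Gamma|$, so only finitely many models occur.

**Definition 2.3.** Fix $\mathcal C$. A point $z$ is **$(\delta,r)$-cylindrical** if $\mathfrak t(z)-\delta^{-1}r^2\in\mathbb I^-$ and the following holds after normalizing $\mathfrak t(z)=0$ and $r=1$. There is a time-preserving embedding of $\{|\vec x|\le\delta^{-1}\}\times[-\delta^{-1},-\delta]\subset\mathcal C$ into the regular part, under which $g$, $\partial_t$ and the density of $\nu_z$ are $\delta$-close in $C^{[1/\delta]}$ to those of the model.

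With $2\delta$ in place of $\delta$, this condition passes to nearby scales, to approximating points, and to limits.

## 3. A Hessian estimate for heat flows on necks

In this section the flow is smooth and the base point $z$ has $\mathfrak t(z)=0$. We put $\tau=-t$ and $\nu_t=\nu_{z;t}$. We fix a heat flow $u$ on $[-T',0]$ with $|\nabla u|\le1$.

### 3.1. Curvature near a cylinder

Let $\pi$ be the orthogonal projection onto an $m$-dimensional subspace $V\subset\mathbb R^n$, and let $H=V^\perp$. Indices $i,j$ refer to $V$, indices $a,b$ refer to $H$, and other indices are unrestricted. Put
$$(I_\pi)_{pqrs}=\pi_{pr}\pi_{qs}-\pi_{ps}\pi_{qr}.$$
The tensors $\lambda I_\pi$ with $\lambda>0$ form a submanifold $\mathcal O$ of the space of algebraic curvature tensors. Its normal space $N_\pi$ consists of those $S$ whose partial trace $\rho_{pq}=\sum_iS_{ipiq}$ satisfies $\rho_{ia}=0$ and $\sum_i\rho_{ii}=0$.

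Near $\mathcal O$ we can write uniquely
$$\mathrm{Rm}=\lambda(I_\pi+S),\qquad S\in N_\pi,$$
and $\lambda,\pi,S$ are smooth equivariant functions of $\mathrm{Rm}$. Define
$$\ell_\pi(X)=\sum_{a,i}X_{aiai},\qquad \ell=\ell_\pi(S),\qquad A=DQ(I_\pi)-2(m-1).$$

**Lemma 3.1.**

(i) *The operator $A$ is symmetric, preserves $N_\pi$, and is nonpositive there. Its kernel in $N_\pi$ consists of the tensors whose nonzero components have two indices of each type, with*
$$S_{iajb}=\delta_{ij}\kappa_{ab}+\tfrac12\omega_{ijab},\qquad\omega_{ijab}=S_{ijab},$$
*where $\kappa$ is symmetric and $\omega=0$ unless $m=2$. For such a tensor with $\omega=0$, we have $\ell_\pi(Q(S))=\frac12|S|^2$.*

(ii) *If $X$ is tangent to $\mathcal O$ and $\dot\pi$ is the corresponding variation of $\pi$, then $-D^2\ell(X,X)=(m-1)|\dot\pi|^2$.*

*Proof.* (i) Since $Q$ is a gradient, $A$ is symmetric. Differentiating $Q(\lambda I_\pi)=2(m-1)\lambda^2I_\pi$ shows that $A$ preserves the tangent space of $\mathcal O$, and hence $N_\pi$.

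The Bianchi identity $S_{ijpq}=S_{ipjq}-S_{jpiq}$ gives $-2\sum S_{ipjq}S_{jpiq}=\sum S_{ijpq}^2-2\sum S_{ipjq}^2$. Therefore
$$\langle DQ(I_\pi)S,S\rangle=2\langle Q(S),I_\pi\rangle=4\sum Q(S)_{ijij}=8\Big(|\rho|^2+\sum S_{ijpq}^2-\sum S_{ipjq}^2\Big).$$
In the last two sums, the terms with $p$ or $q$ in $V$ cancel.

Write $S_{iajb}=\delta_{ij}\kappa_{ab}+\theta_{ijab}+\frac12\omega_{ijab}$, with $\theta$ symmetric and trace-free in $ij$. The components with two indices of each type contribute $4m|\kappa|^2+4|\theta|^2+3|\omega|^2$ to $|S|^2$, and $\rho_{ab}=m\kappa_{ab}$. The restriction $S_V$ of $S$ to $V$ is scalar flat, so $4\sum\rho_{ij}^2\le(m-2)|S_V|^2$. If $S'$ collects the remaining components, we obtain
$$\langle AS,S\rangle\le-2|S_V|^2-8m|\theta|^2-6(m-2)|\omega|^2-2(m-1)|S'|^2,$$
with equality when $S_V=0$. This identifies the kernel.

If only $\kappa$ is present, then in $\sum Q(S)_{aiai}$ the first term of $Q$ gives $2m|\kappa|^2=\frac12|S|^2$, and the other two vanish.

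(ii) At $\lambda I_\pi$ we have $D\ell=\lambda^{-1}\ell_\pi$. Take a curve $\lambda(s)I_{\pi(s)}$ with velocity $X$. Since $\ell$ vanishes along it, $-D^2\ell(X,X)$ is $D\ell$ applied to its acceleration. From $\pi(s)^2=\pi(s)$ we get
$$\ell_\pi(I_{\pi(s)})=\sum_{a,i}\big(\pi_{aa}(s)\pi_{ii}(s)-\pi_{ai}(s)^2\big)=\tfrac{m-1}2|\dot\pi|^2s^2+O(s^3),$$
and the claim follows. ∎

Along the flow, wherever $\mathrm{Rm}$ is near $\mathcal O$, set
$$\sigma=\log(2(m-1)\tau\lambda),\qquad U_0=(S,\ \sigma,\ \tau^{3/2}\nabla\mathrm{Rm}),\qquad U=(U_0,\ \tau^{1/2}\nabla^2u).$$
For an equivariant function $F$ of the curvature,
$$\square F=DF(Q(\mathrm{Rm}))-\sum_pD^2F(\nabla_p\mathrm{Rm},\nabla_p\mathrm{Rm}),$$
and here
$$Q(\mathrm{Rm})=2(m-1)\lambda\,\mathrm{Rm}+\lambda^2AS+\lambda^2Q(S).$$
The first summand changes only $\lambda$, and the second changes only $S$. Moreover $\ell_\pi(AS)=0$, because $\ell_\pi$ is the inner product with an element of $\ker A$.

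Thus there is $\eta_0(n)>0$ such that, wherever $|U_0|\le\eta_0$,
$$\tau\square S=\tfrac1{2(m-1)}AS+O(|U_0|^2),\qquad\tau\square\sigma=\sigma+O(|U_0|^2),\tag{3.1}$$
$$\square\ell=\lambda\,\ell_\pi(Q(S))-\sum_pD^2\ell(\nabla_p\mathrm{Rm},\nabla_p\mathrm{Rm})+O(\lambda|S|^3).\tag{3.2}$$
Together with (2.1), this gives
$$\tau|\square U|\le C(n)|U|,\qquad\tau|\square\ell|\le C(n)|U|^2.\tag{3.3}$$

### 3.2. A heat flow that dominates the deviation

For a small $\eta=\eta(n,Y)$, call $(y,t)$ **good** if $U_0$ is defined and $|U_0|\le\eta$ on $B_t(y,\sqrt\tau/\eta)\times[2t,t]$. Put
$$e=\min\{1,|U|\}\ \text{ at good points},\qquad e=1\ \text{ elsewhere}.$$
The function $e$ is lower semicontinuous. Let $t_j=-4^{-j}$. Put $\alpha_j=\int e^2\,d\nu_{t_j}$ if $4t_j\ge-T'$, and $\alpha_j=0$ otherwise.

**Lemma 3.2.** *Let $T'\ge16$, and let $\varphi$ be the heat flow with initial value $e$ at time $-4$. If $\eta$ and $c$ are small, then every point of $M\times[-1,-\frac14]$ with $\varphi\le c$ is good and satisfies $|U|\le C\varphi$. Consequently, for $t\in[-1,-\frac14]$,*
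$$e\le C\varphi,\qquad\int\varphi^4\,d\nu_t\le\alpha_{-1}^2,\qquad\int_{-1}^{-1/4}\!\!\int|\nabla^2u|^2\,d\nu_t\,dt\le C\alpha_{-1}.\tag{3.4}$$

*Proof.* Let $R_0=R_0(n)$ be large. We first claim that, for small $\eta$, goodness of $(y,-4)$ implies
$$|U_0|\le\eta_0\quad\text{on }B_{-4}(y,3R_0)\times[-6,-\tfrac14].\tag{3.5}$$
Take counterexamples with $\eta\to0$. On $(-8,-4]$ they converge smoothly to a complete flow with $U_0=0$. This flow is a quotient of the cylinder that becomes extinct at time $0$.

Suppose the convergence holds up to a time $t\le-\frac14$. By Proposition 2.1(d), it extends for a definite further time to a complete limit of bounded curvature. By uniqueness, this limit is the same shrinking quotient. Finitely many such steps give a contradiction, which proves (3.5).

Let $G$ be the good set at time $-4$, and let $\Omega$ be its $R_0$-neighborhood for $g_{-4}$. If $y\in\partial\Omega$, then $e=1$ on $B_{-4}(y,R_0)$, and the curvature there stays bounded by $C(n)$.

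Take a decreasing cutoff $\chi_0$. By Laplacian comparison, $\chi_0(e^{C(t+4)}d_t(y,\cdot)/R_0)$ is a subsolution up to an error $C(n)/R_0$. Hence $\varphi(y,t)\ge\frac12$ if $R_0$ is large. The maximum principle then gives
$$\varphi\ge\tfrac12\quad\text{on }(M\setminus\Omega)\times[-4,-\tfrac14].$$

On $\overline\Omega\times[-4,-\frac14]$ we have $|U|\le C$, by (3.5) and interior estimates for $u$. So $|U|\le C\varphi$ on the parabolic boundary. Since $\square|U|\le C|U|$ by (3.3), the maximum principle gives $|U|\le C\varphi$ on all of $\overline\Omega\times[-4,-\frac14]$.

Now let $\varphi(y,t)\le c$ with $t\in[-1,-\frac14]$. By Proposition 2.1(c), $\varphi\le\Psi(c)$ on $B_t(y,\sqrt\tau/\eta)$, so this ball lies in $\Omega$. There the geometry is bounded. The parabolic Harnack inequality and interior estimates therefore give $\varphi\le\Psi(c)$ on $B_t(y,\sqrt\tau/\eta)\times[2t,t]$. For small $c$ we get $|U|\le\eta$ on this set, so $(y,t)$ is good.

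The first inequality in (3.4) follows, and the second is Proposition 2.1(b). For the third, (2.1) and the Cauchy–Schwarz inequality give
$$\square\big(\varphi^2(|\nabla u|^2+8)\big)\le-\varphi^2|\nabla^2u|^2 .$$
Thus $\iint\varphi^2|\nabla^2u|^2\le9\alpha_{-1}$. It remains to note that $|\nabla^2u|^2\le C\varphi^2+c^{-2}\varphi^2|\nabla^2u|^2$ on $M\times[-1,-\frac14]$. ∎

### 3.3. Linear analysis on the cylinder

On $\mathbb R^{n-m}\times\mathbb S^m$, consider $\mathcal D=\tau(\Delta-\nabla_{\nabla\bar f})$. In the variable $\vec x/\sqrt\tau$ it does not depend on time. It is self-adjoint on $L^2(\bar\nu_t)$, with discrete spectrum and eigentensors that are polynomial in $\vec x$.

On functions, the eigenvalues of $-\mathcal D$ are $\frac j2+\frac{l(l+m-1)}{2(m-1)}$ for integers $j,l\ge0$. The first positive one is $\frac12$, and it belongs to the linear functions of $\vec x$. The eigenvalue $1$ belongs to the quadratic Hermite polynomials and, if $m=2$, also to the first spherical harmonics.

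Suppose that $\tau\square F=\mathsf BF$ with $\mathsf B$ parallel and symmetric, and that $\|F\|_{L^2(\bar\nu_t)}$ is locally bounded in $t$. Pairing with eigentensors shows that the coefficient of $F$ for an eigenvalue $\mu$ of $\mathcal D+\mathsf B$ is a constant times $\tau^{-\mu}$. This has two consequences.

**Lemma 3.3.** (i) *An ancient heat flow on $\mathcal C$ with bounded gradient is an affine function of the axis coordinates.*

(ii) *There is $\gamma=\gamma(n)>0$ with the following property. Let $S\in N_\pi$, a function $\sigma$ and a symmetric tensor $h$ solve the linear parts of (3.1) and the second equation in (2.1) on the cylinder. Suppose that*
$$\int(|S|^2+\sigma^2+\tau|h|^2)\,d\bar\nu_t\le C\max\{\tau,\tau^{-1}\}^\gamma.$$
*Then $\nabla S=0$, $AS=0$ and $\mathcal D\sigma=-\sigma$, and $h=\psi\pi$ with $\psi$ linear in $\vec x$.*

*Proof.* (i) The nonconstant part has norm $O(\sqrt\tau)$, so only the eigenvalue $-\frac12$ occurs in it. A $\Gamma$-invariant linear function depends only on the axis coordinates.

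(ii) For small $\gamma$, only $\mu=0$ can occur. For $S$, both $\mathcal D$ and $A$ are nonpositive, so both annihilate it. For $\sigma$ we have $\mathsf B=1$. For $F=\sqrt\tau\,h$,
$$\mathsf BF=-\tfrac12F+\tfrac1{m-1}\big(\mathrm{tr}(\pi F)\,\pi-\pi F\pi\big).$$
This operator equals $\frac12$ on $\pi$ and is at most $-\frac12$ on the orthogonal complement of $\pi$. ∎

When $m=2$, there remain two unwanted modes: $\omega$, and the first spherical harmonics in $\sigma$. We will exclude both with the following observation.

**Lemma 3.4.** *Let connections on a trivial bundle over $\mathbb S^2$ converge smoothly to the trivial connection. If their curvatures satisfy $F_i/\epsilon_i\to F$ uniformly for some $\epsilon_i>0$, then $\int_{\mathbb S^2}F=0$.*

*Proof.* Let $P_i(\vartheta)$ be parallel transport from pole to pole along the meridian $\vartheta$. Up to sign, $P_i'(\vartheta)$ is the integral of $F_i(\partial_\vartheta,\cdot)$ along that meridian, composed on both sides with parallel transports that tend to the identity. Divide $\int_0^{2\pi}P_i'\,d\vartheta=0$ by $\epsilon_i$ and take the limit. ∎

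### 3.4. Summation over scales

Put
$$L_j=\int_{\{\text{good}\}}\ell\,d\nu_{t_j},\qquad\beta_j=\sum_{l\in\mathbb Z}4^{-\gamma|l-j|}\alpha_l,\qquad\Lambda=\sum_{l\in\mathbb Z}4^{-\gamma|l|}.$$

**Proposition 3.5.** *There is $C_0=C_0(n)$ such that the following holds for small $\delta$. If $z$ is $(\delta,1)$-cylindrical and $T'\ge\delta^{-1}$, then $\beta_0\le\Psi(\delta)$ and*
$$\alpha_1\le C_0(L_1-L_0)+\frac{\beta_0}{2\Lambda}.\tag{3.6}$$

*Proof.* Consider any sequence with $\delta\to0$. By Lemma 3.3(i), $\nabla^2u\to0$ on compact subsets of $\mathcal C$. So $\alpha_j\to0$ for each $j$. Since $\alpha_j\le1$, also $\beta_0\to0$. Suppose that (3.6) fails along the sequence, and put $\epsilon=\sqrt{\beta_0}>0$.

*Step 1: linearization.* By (3.4) at each scale,
$$\int e^2\,d\nu_t\le C\epsilon^2\max\{\tau,\tau^{-1}\}^\gamma.$$
By (3.3) and the mean value inequality, $U/\epsilon$ is bounded on compact sets. The tensors $\nabla\mathrm{Rm}$ and $\nabla^2u$ solve linear parabolic systems, and $\nabla S,\nabla\sigma,\nabla\pi$ are linear in $\nabla\mathrm{Rm}$. Hence we have smooth limits
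$$\epsilon^{-1}(U,\ S,\ \sigma,\ \nabla^2u,\ \nabla\pi)\to(\hat U,\ \hat S,\ \hat\sigma,\ \hat h,\ \Pi).$$
We lift them to $\mathbb R^{n-m}\times\mathbb S^m$, where Lemma 3.3(ii) applies. Since $\nabla\hat S=0$, the limit of $\nabla_p\mathrm{Rm}/\epsilon$ is tangent to $\mathcal O$. It corresponds to the variations $\partial_p\hat\sigma$ of $\log\lambda$ and $\Pi_p$ of $\pi$.

*Step 2: the case $m=2$.* Work at $t=-\frac12$, where the model sphere $\Sigma=\{0\}\times\mathbb S^2$ has radius $1$. Write $\pi^\perp=1-\pi$. For each flow in the sequence, define a connection on $(TM\oplus\mathbb R)|_\Sigma$ by
$$\widetilde\nabla_X(v,s)=\big(\pi\nabla_X(\pi v)+\pi^\perp\nabla_X(\pi^\perp v)+s\,\pi X,\ \ Xs-\langle\pi X,v\rangle\big).$$
These converge to the trivial connection of $\mathbb R^{n+1}\supset\mathbb R^{n-2}\times\mathbb S^2$.

Up to $O(|\nabla\pi|^2)$, the curvature of $\widetilde\nabla$ has the following blocks:

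- on $H$, the block $\lambda\,\pi^\perp S(X,Y)\pi^\perp$;
- on $V$, the block $(\lambda-1)I_\pi(X,Y)+\lambda\,\pi S(X,Y)\pi$;
- between $V$ and $\mathbb R$, the vector $\pi\big((\nabla_X\pi)Y-(\nabla_Y\pi)X\big)$.

The last is $o(\epsilon)$, because $\pi(\nabla\pi)\pi=0$ and $\pi^\perp\to0$ on $T\Sigma$. Also $\hat S$ vanishes on $V$. So the curvature divided by $\epsilon$ converges to $\omega$ on $H$, and to $\hat\sigma\,J\,dA$ on $V\oplus\mathbb R=\mathbb R^3$. Here $J$ is the infinitesimal rotation about the position vector $N\in\mathbb S^2$.

Lemma 3.4 gives $\int_\Sigma\omega=0$ and $\int_\Sigma\hat\sigma N\,dA=0$. The latter is the linearized Kazdan–Warner identity. Since $\omega$ is parallel, it vanishes, and $\hat\sigma$ contains no spherical harmonic.

Thus, for every $m$, we have $\omega=0$, and $\hat\sigma$ is a quadratic Hermite polynomial.

*Step 3: positivity.* By (3.2) and Lemma 3.1,
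$$\epsilon^{-2}\square\ell\to q:=\frac{|\hat S|^2}{4(m-1)\tau}+(m-1)|\Pi|^2 .$$
We claim that $q$ controls all of $\hat U$.

The contracted Bianchi identity gives $\pi\nabla\hat\sigma+\sum_p\Pi_pe_p=\frac m2\nabla\hat\sigma$. Since $\pi\nabla\hat\sigma=0$, we get $|\nabla\hat\sigma|\le C|\Pi|$. This also bounds the limit of $\nabla\mathrm{Rm}/\epsilon$. Moreover, $\int\hat\sigma^2d\bar\nu_t=\tau\int|\nabla\hat\sigma|^2d\bar\nu_t$.

Next, $\operatorname{div}\nabla^2u-\nabla\Delta u=\mathrm{Ric}(\nabla u)$, and $|\pi^\perp\mathrm{Ric}|\le C\lambda|S|$. In the limit, $\hat h=\psi\pi$ therefore satisfies $|\nabla\psi|\le C|\hat S|/\tau$. Since $\psi$ is linear, $\int\psi^2d\bar\nu_t=2\tau|\nabla\psi|^2$.

Altogether, $\int|\hat U|^2d\bar\nu_t\le C(n)\tau\int q\,d\bar\nu_t$. Integrating $\square|\hat U|^2\le C(n)|\hat U|^2/\tau$, with a cutoff in $\vec x$, we obtain a constant $C_0(n)$ such that
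$$\int|\hat U|^2\,d\bar\nu_{-1/4}\le C_0\int_{-1}^{-1/4}\!\!\int q\,d\bar\nu_t\,dt.\tag{3.7}$$

*Step 4: the noncylindrical region.* Take $\varphi$ and $c$ from Lemma 3.2. Let $\chi$ be a cutoff equal to $1$ on $[0,c/2]$ and supported in $[0,c)$. On $[-1,-\frac14]$ we have $|\nabla\varphi|\le1$, and
$$\square(\chi(\varphi)\ell)=\chi\,\square\ell-2\chi'\langle\nabla\varphi,\nabla\ell\rangle-\chi''|\nabla\varphi|^2\ell.$$
The last two terms are bounded and supported in $\{\varphi\ge c/2\}$. By (3.4), this set has measure $O(\epsilon^4)$. Hence
$$L_1-L_0=\int_{-1}^{-1/4}\!\!\int\chi(\varphi)\,\square\ell\,d\nu_t\,dt+O(\epsilon^4).$$
Both $|\chi\,\square\ell|$ and $e^2$ are at most $C\varphi^2$. By (3.4), $\varphi^2/\epsilon^2$ is bounded in $L^2(\nu_t)$, so no mass escapes to infinity. Also $\varphi\to0$ on compact sets. Therefore $\alpha_1/\epsilon^2$ converges to the left side of (3.7), and $C_0(L_1-L_0)/\epsilon^2$ converges to the right side. This contradicts the failure of (3.6). ∎

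**Theorem 3.6** (Hessian estimate). *Let $\delta$ be small and $T'\ge\delta^{-1}$. Suppose $z$ is $(\delta,r)$-cylindrical for all $r\in[2^{-J},1]$. Then, uniformly in $J$,*
$$\sum_{j=0}^J\alpha_j+\int_{-1}^{t_{J+1}}\!\!\int|\nabla^2u|^2\,d\nu_t\,dt\le\Psi(\delta).$$

*Proof.* Apply (3.6) at the scales $2^{-j}$ for $0\le j<J$, and sum. Since
$$\sum_{j=0}^{J-1}\beta_j\le\Lambda\Big(\sum_{j=1}^J\alpha_j+\beta_0+\beta_J\Big),$$
we get
$$\sum_{j=1}^J\alpha_j\le2C_0(L_J-L_0)+\beta_0+\beta_J .$$
Here $\beta_0,\beta_J\le\Psi(\delta)$ and $|L_j|\le C\sqrt{\beta_j}$. Also $\alpha_{-1}+\alpha_0\le C\beta_0$. The Hessian bound follows by summing (3.4). ∎

## 4. Rectifiability of cylindrical singularities

### 4.1. Persistence of cylinders

**Lemma 4.1.** *There is $\delta_0>0$ with the following property. If the base point of a Ricci shrinker space is $(\delta_0,1)$-cylindrical, then the regular part at negative times, with its heat kernel, is $\mathcal C$.*

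*Proof.* By self-similarity, the base point is $(\delta_0,r)$-cylindrical for all $r$. For each $J$, apply Theorem 3.6 with $u=0$ to approximating closed flows. We find $j\le J$ with $\alpha_j\le1/J$ along a subsequence. Rescale so that $t_j=-4$, use self-similarity again, and take a diagonal sequence. We obtain closed flows that converge smoothly on the same regular part and have $\alpha_{-1}\to0$.

By (3.4) and Proposition 2.1(c), $\varphi\to0$ at time $-1$ on every ball of fixed radius around a regular point. By Lemma 3.2, these balls are good and $U_0\to0$ on them. So the connected slice $\mathcal R_{-1}$ is complete and covered by the cylinder.

On the cover, the shrinker equation forces the potential to be $|\vec x-\vec x_0|^2/4$ plus a constant. The deck group therefore fixes $\vec x_0$ and is finite. Thus the shrinker is one of our finitely many models. For small $\delta_0$, it must be $\mathcal C$. ∎

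**Proposition 4.2.** *For each $\delta>0$ there is $\zeta>0$ such that the following holds. Suppose that $\mathfrak t(z)-\zeta^{-2}r_2^2\in\mathbb I^-$ and*
$$\mathcal N_z(\zeta^2r_1^2)-\mathcal N_z(\zeta^{-2}r_2^2)\le2\zeta.$$
*If $z$ is $(\zeta,r)$-cylindrical for one $r\in[r_1,r_2]$, then it is $(\delta,r)$-cylindrical for all $r\in[r_1,r_2]$.*

*Proof.* We may assume $2\delta\le\delta_0$. Take counterexamples with $\zeta\to0$. Since $[r_1,r_2]$ is connected, it contains a scale at which $z$ is $(\delta,r)$-cylindrical but not $(\delta/2,r)$-cylindrical. Rescaled by this $r$, the spaces converge to a Ricci shrinker space whose base point is $(2\delta,1)$-cylindrical. By Lemma 4.1 it is modeled on $\mathcal C$, which contradicts the choice of $r$. ∎

### 4.2. Almost isometric charts

**Lemma 4.3.** *Let $x_i,y_i$ be $(\delta_i,1)$-cylindrical points of smooth flows, with $\delta_i\to0$, $\mathfrak t(x_i)=0$ and $d(x_i,y_i)\le1$. Then $\mathfrak t(y_i)\to0$. In the charts of $x_i$, the measures $\nu_{y_i;t}$ subconverge to the translate of $\bar\nu_t$ by a vector $\xi$ in the axis, and $d(x_i,y_i)\to|\xi|$.*

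*Proof.* By (2.2) and Proposition 2.1(a), the two heat kernels at time $-2$ are concentrated at bounded distance from each other. So both families of charts exhaust the same complete limit. Its scalar curvature determines its extinction time, so $\mathfrak t(y_i)\to0$.

The transition maps converge to a time-independent isometry of $\mathcal C$. A lift of this isometry normalizes $\Gamma$, so it moves the origin to a $\Gamma$-fixed vector $\xi$. By the variance bound, $d^t_{W_1}(\nu_{x_i;t},\nu_{y_i;t})\to|\xi|$ for each $t<0$. Monotonicity and (2.2) then give $d(x_i,y_i)\to|\xi|$. ∎

Call $E\subset Z$ a **$\delta$-cylindrical set** if there is $r_0\ge\operatorname{diam}E$ such that, for all distinct $x,y\in E$, the point $x$ is $(\delta,r)$-cylindrical for every $r\in[d(x,y),r_0]$. The model is the same throughout.

**Theorem 4.4.** *For each $\epsilon>0$ there is $\delta>0$ such that every $\delta$-cylindrical set admits a map to $\mathbb R^{k(\mathcal C)}$ satisfying (1.1).*

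*Proof.* By separability and a diagonal argument, it suffices to treat finite sets. By approximation, we may take them in smooth flows. The time estimate is then part of Lemma 4.3. If $k(\mathcal C)=0$, that lemma also shows that the set has at most one point.

Suppose the distance estimate fails for sets $E_i$ with $\delta_i\to0$ and $r_0=1$. Choose $z_i\in E_i$, and normalize $\mathfrak t(z_i)=0$. In the chart of $z_i$ at time $-\tau_*$, multiply the axis coordinates by a cutoff in $\delta_i|\vec x|$. Use them as initial data for a vector-valued heat flow $u_i$, so that $|\nabla u_i|\le C$.

For fixed $\tau_*$, the maps $u_i$ converge to the axis coordinates, by uniqueness of heat flows with bounded gradient on $\mathcal C$. We let $\tau_*\to\infty$ so slowly that this remains true.

Take any distinct $x_i,y_i\in E_i$, and put $r_i=d(x_i,y_i)$. Consider the matrix
$$G_i(t)=\Big(\int\langle\nabla u_i^a,\nabla u_i^b\rangle\,d\nu_{x_i;t}\Big)_{a,b}.$$
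Lemma 4.3, applied to $z_i$ and $x_i$, gives $G_i(\mathfrak t(x_i)-1)\to\mathrm{Id}$. By (2.1), $|G_i'|\le C\int|\nabla^2u_i|^2d\nu_{x_i;t}$. Theorem 3.6 therefore gives
$$G_i(\mathfrak t(x_i)-r_i^2)\to\mathrm{Id}.\tag{4.1}$$

Now rescale by $r_i$ around $x_i$. The heat flows $v_i=(u_i-u_i(x_i))/r_i$ have bounded gradient and mean zero with respect to $\nu_{x_i;t}$. By Lemma 3.3(i), they converge to a linear map $O$ of the axis. By (4.1), $O$ is orthogonal. Lemma 4.3 and the variance bound give
$$v_i(y_i)=\int v_i\,d\nu_{y_i;-1}\to O\xi,\qquad|\xi|=1.$$
Thus $|u_i(x_i)-u_i(y_i)|/d(x_i,y_i)\to1$ for every choice of pairs. This is a contradiction. ∎

**Proof of Theorem 1.2.** Take $\delta$ from Theorem 4.4. Let $z$ have a tangent flow $\bar{\mathcal C}$ with $k(\mathcal C)\le k$. The entropy $\mathcal N_z(\tau)$ converges as $\tau\to0$. So by Proposition 4.2, there is an integer $J$ such that $z$ is $(\delta,r)$-cylindrical for all $r\le1/J$.

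For each $\mathcal C$ and $J$, divide the set of such points into countably many pieces of diameter at most $1/J$. Theorem 4.4 applies to each piece, and (1.1) extends to its closure. ∎

## 5. Singularities in dimension four

### 5.1. Pinched sets

Let $n=4$. We need three more facts from the general structure theory.

**(F1) Spines.** The spine of a Ricci shrinker space is the set of points with the same constant entropy $W$ as the base point. If $W=0$, the space is Euclidean, possibly ending at a nonnegative time. If $W<0$ and the spine has more than one point, then one of the following holds:

- the space is $\bar{\mathcal C}$ with $k(\mathcal C)\ge1$, and the spine is the axis at time $0$;
- up to some time $a\in[0,\infty]$, the space is a static cone $\mathbb R^4/\Gamma$, and the spine is the vertex line up to that time.

This combines the cone-splitting results of [FL1, §7 and Appendix D], the orbifold structure in [B2, Theorem 2.46], and the classification of three-dimensional shrinkers [CCZ]. On the vertex line, taking $s=t_-$ in (2.2) gives $d(x,y)^2\le8|\mathfrak t(x)-\mathfrak t(y)|$.

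**(F2) Volumes** [FL1, §§3, 5]. If $\mathfrak t(x)-r^2\in\mathbb I^-$, then $B^*(x,r)$ has volume comparable to $r^6$. Its time slices have volume at most $Cr^4$. Where the curvature is bounded, such balls are comparable to ordinary parabolic neighborhoods.

**(F3) Quantitative strata** [FL1, §8]. The set $\mathcal S^{\epsilon,k}_{r_1,r_2}$ consists of the points that are not $(k+1,\epsilon,r)$-symmetric for any $r\in[r_1,r_2]$. At these scales, its points are not $\epsilon$-close to any of the following:

- a Euclidean space as in (F1);
- a space $\bar{\mathcal C}$ with $k(\mathcal C)>k$;
- a static cone, when $k\le1$.

We have $\mathcal S^k=\bigcup_\epsilon\bigcap_{r<\epsilon}\mathcal S^{\epsilon,k}_{r,\epsilon}$. Given $L$, if $\epsilon\le\epsilon(Y,L)$, then a $(3,\epsilon,r)$-symmetric point is regular and has curvature radius $r_{\rm Rm}\ge Lr$.

Fix $k$ and $\epsilon$. A set $E$ of diameter at most $r_0$ is **$\zeta$-pinched** if there is $W$ such that, for all distinct $x,y\in E$, we have $\mathfrak t(x)-\zeta^{-2}r_0^2\in\mathbb I^-$ and
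$$x\in\mathcal S^{\epsilon,k}_{\zeta d(x,y),\,r_0},\qquad|\mathcal N_x(r^2)-W|\le\zeta\quad\text{for }\zeta d(x,y)\le r\le r_0/\zeta.$$

**Lemma 5.1.** *Let $\delta>0$ and $\zeta\le\zeta(Y,\epsilon,\delta)$. Then a $\zeta$-pinched set is either $\delta$-cylindrical with $k(\mathcal C)\le k$, or* **vertical***, meaning that $k=2$ and $d(x,y)^2\le9|\mathfrak t(x)-\mathfrak t(y)|$ on it.*

*Proof.* Take counterexamples $E_i$ with $\zeta_i\to0$. Choose distinct $x_i,y_i\in E_i$, violating the vertical inequality if $k=2$, and rescale by their distance. The limits are two spine points of a Ricci shrinker space, which is not Euclidean by (F3).

The cone case of (F1) is impossible. For $k=2$, this follows from the choice of the points. For $k\le1$, the earlier point would have a static cone as its tangent flow, contrary to (F3).

So the limit is $\bar{\mathcal C}$ with $1\le k(\mathcal C)\le k$. By Proposition 4.2, the limit at $x_i$ at scale $r_0$ is also $\bar{\mathcal C}$. Every sequence of points of $E_i$ subconverges to its spine. Hence all these points are $(o(1),r_0)$-cylindrical. Applying Proposition 4.2 to each of them shows that $E_i$ is $\delta$-cylindrical, a contradiction. ∎

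**Proof of Theorem 1.3 (1)–(3).** For each $\epsilon$ and $\zeta$, cover $\bigcap_{r<\epsilon}\mathcal S^{\epsilon,k}_{r,\epsilon}$ by countably many $\zeta$-pinched sets on which the entropy bound holds for all $r\in(0,r_0/\zeta]$. This is possible because $\mathcal N_x(\tau)$ converges as $\tau\to0$.

Take $\delta$ and $\zeta$ small. By Proposition 4.2, Lemma 4.1 and (F1), a $\delta$-cylindrical piece with at least two points lies in $\mathcal S^k_{\rm qc}$, and its points have unique tangent flows. Every other piece is a single point or is vertical. On a vertical piece, $\mathfrak t$ is bi-Lipschitz into the parabolic line. Together with Theorem 1.2, this proves (1).

For (2), $\mathcal S^2_{\rm qc}$ is a countable union of sets $E$ of finite $\mathscr H^2$-measure. Decomposing $E$ into disjoint sets that satisfy (1.1) gives $|\mathfrak t(E)|\le C\epsilon^2\mathscr H^2(E)$ for every $\epsilon$. So $\mathfrak t(\mathcal S^2_{\rm qc})$ is a null set and contains no interval.

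For (3), use the decompositions with $\zeta=1/j$. For almost every $x\notin\mathcal S^2_{\rm qc}$ and all large $j$, the time $\mathfrak t(x)$ is a point of outer Lebesgue density of the image of a vertical piece containing $x$. Letting $j\to\infty$, we see that the spine of every tangent flow at $x$ meets every time. By (F1), each tangent flow is a static cone $\mathbb R^4/\Gamma\times\mathbb R$. There are finitely many of these, and the set of tangent flows at $x$ is connected. So the tangent flow is unique. ∎

### 5.2. Volume and curvature estimates

**Proposition 5.2.** *For $k\in\{1,2\}$ and $\epsilon>0$, there are $\zeta$ and $C$, depending on $Y$ and $\epsilon$, such that the following holds. Let $P$ be a finite set of diameter at most $r_0$, with radii $r_y\in(0,r_0]$. Suppose that for each $y\in P$,*
$$\mathfrak t(y)-\zeta^{-2}r_0^2\in\mathbb I^-,\qquad y\in\mathcal S^{\epsilon,k}_{r_y,r_0},\qquad d(y,y')\ge r_y\ \text{ for all }y'\in P\setminus\{y\}.$$
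*Assume either that all $r_y$ equal one number $r$, or that $k=2$ and $P$ lies in one time slice. Then $\sum_yr_y^k\le Cr_0^k$.*

*Proof.* Let $M(W)$ be the best constant among configurations with $\mathcal N_y(r_0^2/\zeta^2)\ge W$ for all $y\in P$. Then $M(W)=0$ for $W>0$. So it suffices to prove
$$M(W)\le C\big(1+M(W+\zeta)\big).\tag{5.1}$$
Normalize $r_0=1$.

*Step 1: a chart.* Let $s_x$ be the least $s\le1$ with $r_x\le\zeta s$ and $\mathcal N_x(\zeta^2s^2)\le W+\zeta$, or $s_x=1$ if there is none. Go through the points with $s_x<1$ in order of increasing $s_x$. Select $x$ if its distance from all previously selected points is at least $s_x$.

The selected set $E$ is $\zeta$-pinched. By Lemma 5.1 and Theorem 4.4, there is a $3$-bi-Lipschitz map $u:E\to X$ of one of two kinds. Either $X=\mathbb R^k$ and (1.1) holds with error $\frac1{10}$, or $E$ is vertical and $u=\mathfrak t$ maps to the parabolic line. In the time slice case, we can always take the first kind.

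For $y\in P$ and $w\in X$, define
$$\varrho(y)=\min\Big\{1,\ \min_{x\in E}\max\{d(x,y),s_x\}\Big\},\qquad\bar\varrho(w)=\min_{x\in E}\max\{d_X(w,u(x)),s_x\}.$$
By construction, $r_y\le\varrho(y)\le s_y$. For dyadic $s\le1$, let $P_s=\{s/2<\varrho\le s\}$. If $s<1$, each $y\in P_s$ has a point $x(y)\in E$ with $d(x(y),y)\le s$ and $s_{x(y)}\le s$.

*Step 2: holes in the chart.* Let $s<1$, and assume $s\ge r/\zeta$ in the case of equal radii. We claim that, for small $\zeta$ and each $y\in P_s$, there is $w_y\in X$ with
$$d_X(w_y,u(x(y)))\le s/\zeta,\qquad\bar\varrho(w_y)\ge\zeta s.\tag{5.2}$$

Otherwise, let $\zeta\to0$ and rescale by $s$ at $x(y)$. The limit is a non-Euclidean Ricci shrinker space. The sets $\{x\in E:s_x<\zeta s\}$ converge to a closed subset $E_\infty$ of its spine, and the limit of $u$ maps $E_\infty$ bi-Lipschitzly onto $X$.

We show that $E_\infty$ is the whole spine. If $X=\mathbb R^k$, then (1.1) excludes the cone case of (F1). So the spine is an axis of dimension at most $k$, and invariance of domain applies. If $X$ is the parabolic line, then $E_\infty$ meets every time. So the limit is a static cone and $E_\infty$ is its vertex line.

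Since $\varrho(y)>s/2$, the limit of $y$ lies off the spine. In the time slice case this is impossible, because a space $\bar{\mathcal C}$ with $k(\mathcal C)=2$ has only its axis at time $0$. In the case of equal radii, the tangent flow at this limit point is Euclidean or a cylinder with $k(\mathcal C)>k$. As $r/s\to0$, this contradicts (F3). The claim follows.

*Step 3: counting.* Let $N_s$ be the size of a maximal $3s$-separated subset of $P_s$. We have $N_1\le1$. For $s<1$, the corresponding points $u(x(y))$ are $s/3$-separated, so $N_ss^k\le C$ for each $s$.

At the scales covered by Step 2, the balls $B_X(w_y,\zeta s/2)$ have bounded overlap. They lie in a fixed ball of radius $C$, and on them $\zeta s/2\le\bar\varrho\le3s/\zeta$. So each point of $X$ is covered at boundedly many scales. Only boundedly many nonempty $P_s$ are omitted from Step 2. Comparing Lebesgue measures in $X$ gives
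$$\sum_sN_ss^k\le C.\tag{5.3}$$

By (F2), cover $P_s$ by $CN_s$ sets of diameter less than $r'=\zeta^2s/2$. Each contains at most one point with $r_y\ge r'$, and that point has $r_y\le s$. The other points satisfy $r_y\le\zeta s/2$ and $s_y>s/2$, so $\mathcal N_y(r'^2/\zeta^2)>W+\zeta$. Thus $P_s$ contributes at most $CN_ss^k(1+M(W+\zeta))$. Now (5.3) gives (5.1). ∎

**Proof of Theorem 1.3 (4).** By (F2), we may assume that $r$ is small in terms of $Y$ and $\epsilon$. Cover $B^*(z_0,1.1r_0)$ by $C(Y,\epsilon)$ sets of diameter $c(Y,\epsilon)r_0$. By Proposition 5.2, an $rr_0$-separated subset of $\mathcal S^{\epsilon,k}_{rr_0,\epsilon r_0}$ in this ball has at most $Cr^{-k}$ points.

The volume bounds follow from (F2), and the first Hausdorff bound follows by letting $r\to0$. By (F3), the second is the case $k=2$ and $\epsilon=\epsilon(Y)$ of the first. ∎

**Proof of Theorem 1.4.** Let $n=4$. By Perelman's monotonicity formula the entropy is bounded below, so the completion of the flow is a limit space [FL1, §9]. It suffices to consider $t\ge-T/2$.

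By (F2), there is $c_1=c_1(Y)$ such that $r_{\rm Rm}$ varies by a bounded factor on $B^*(y,r_y)$, where $r_y=c_1r_{\rm Rm}(y)$. Take $r_0=c(Y)\sqrt T$ small. By (F3) with $L=2/c_1$, there is $\epsilon(Y)$ such that $y\in\mathcal S^{\epsilon,2}_{r_y,r_0}$ whenever $r_{\rm Rm}(y)<r_0$.

The volume of $M$ stays bounded, so the set $\{r_{\rm Rm}\ge r_0\}$ contributes a bounded amount to the integral. In the rest of the time slice, choose a maximal set $P$ with $d(y,y')\ge\max\{r_y,r_{y'}\}$ for distinct points. Every remaining point lies in some $B^*(y,Cr_y)$ with $y\in P$ and has curvature radius at least $r_y/C$. Hence, by (F2),
$$\int_Mr_{\rm Rm}^{-2}\,dV_t\le C+C\sum_{y\in P}r_y^2 .$$
Again by (F2), the slice is covered by boundedly many sets of diameter $r_0$. So Proposition 5.2 bounds the sum.

For $n=3$, argue as in [FL3]: applying the above to $M\times\mathbb S^1$ bounds the integral of $|\mathrm{scal}|$ over $M$. Topping's inequality [T, Theorem 2.4] bounds the diameter in terms of this integral, the initial metric and $T$. ∎
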